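# Stationary and dynamical Turing patterns of topological signals coupled by the Dirac operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Species living on the nodes and links of a network can form Turing patterns when they are coupled by the Dirac operator. With one species per dimension the unstable eigenvalues are real, and the patterns have therefore been regarded as stationary. In this work we study the full nonlinear dynamics, on cell complexes of any dimension, and determine when this conclusion is right. For a class of kinetics containing the cubic benchmark model, we prove that convergence to a stationary state is guaranteed on all complexes if and only if the signs of the Dirac couplings are all equal or alternate. For every other sequence of signs there are a complex and an open set of parameters for which every equilibrium is unstable, so that almost no solution settles. This already happens on the tetrahedron, and with fixed parameters on arbitrarily large simplicial complexes. With cubic Dirac cross-diffusion it happens on a network with only two species. Without cubic cross-diffusion we also show that the linear threshold is the global one, and that every pattern involves two adjacent dimensions and their projections.

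## I. Introduction

Many natural systems organize themselves into spatial patterns through local reactions and transport. Turing explained how diffusion can destabilize a homogeneous state [1], and his mechanism was later carried over to lattices [2] and networks [3]. In these theories the species occupy the nodes. Currents and fluxes, however, belong to links, and circulations belong to faces. Such variables are called topological signals, and signals of adjacent dimensions can be coupled by the Dirac operator [4].

Giambagli, Calmon, Muolo, Carletti and Bianconi [5] formulated reaction-diffusion systems of topological signals and analyzed the case of nodes and links. They found the conditions for the Turing instability and showed that the unstable modes involve both signals. Since the unstable eigenvalues are real, they concluded that the patterns are stationary, with or without cross-diffusion. Their analysis is linear, and its nonlinear consequences were supported by simulations.

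Later work obtained oscillations by changing the local dynamics (see Ref. [6] for a review of the field). Muolo, Carletti and Bianconi [7] added a second node species, which produces complex unstable eigenvalues, and argued that dynamical patterns need at least three signals. Muolo, León, Kato and Nakao [8] obtained oscillations with two signals by making the node species self-activating. In higher dimension, Ref. [9] studied the linear stability of globally synchronized states. To our knowledge, the long-time behavior of the systems of Ref. [5] has not been established, even on networks.

In this paper we keep one self-inhibiting species per dimension. We first prove nonlinear versions of the conclusions of Ref. [5], in any dimension and under explicit hypotheses. Our main finding is that stationarity has a sharp boundary. Beyond it the linear instability is still stationary, but the geometry of the complex can leave no stable equilibrium for the dynamics to reach.

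The methods have several precedents. The linear analysis uses the Dirac decomposition [9,10]. Energy functions for symmetric couplings are classical [11] and have been used on simplicial complexes [12]. With couplings of both signs, the models without cross-diffusion are skew-gradient systems in the sense of Yanagida [13], and we borrow his idea that a slow inhibitor destabilizes a steady state that is not a "mini-maximizer". What we add is a geometric obstruction that applies to all steady states at once. A different mechanism, based on a non-diffusing autocatalytic species, destabilizes Turing patterns in Ref. [14].

The paper is organized as follows. Section II sets out the model. Section III treats the Dirac reaction term, and Sec. IV the cubic cross-diffusion term. Section V concludes. The longer proofs are in the Appendices.

## II. Turing theory for topological signals

We consider a finite regular cell complex [15] of dimension $d\ge1$, with $N_n$ cells of dimension $n$. Simplicial and polytopal complexes are special cases. The boundary matrices obey $B_nB_{n+1}=0$, and we set $B_0=B_{d+1}=0$. The state is $\Phi=(\phi_0,\dots,\phi_d)$ with $\phi_n\in\mathbb R^{N_n}$. The Dirac operator and the Hodge Laplacians are

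$$(\mathcal D\Phi)_n=B_n^\top\phi_{n-1}+B_{n+1}\phi_{n+1},\qquad L_n=B_n^\top B_n+B_{n+1}B_{n+1}^\top .$$

The dynamics of Ref. [5] is

$$\dot\phi_n=f_n\big(\phi_n,(\mathcal D\Phi)_n\big)-D_nL_n\phi_n-\tilde D_nL_n(\mathcal D\Phi)_n, \tag{1}$$

where $f_n$ acts componentwise and $D_n\ge0$. The last term is the cubic cross-diffusion; linear cross-diffusion can be absorbed in $f_n$.

Subtracting a homogeneous equilibrium lying in $\ker\mathcal D$ preserves the form of Eq. (1), so we take this equilibrium to be $\Phi=0$. We write

$$a_n=-\partial_xf_n(0,0)>0,\qquad c_n=\partial_yf_n(0,0)\ne0,\qquad s_n=\operatorname{sign}c_n .$$

The inequality $a_n>0$ expresses stability to homogeneous perturbations.

We call the kinetics *saturating* if

$$f_n(x,y)=-a_nx+c_ny-x\rho_n(x,y), \tag{2}$$

where $\rho_n$ is smooth, $\rho_n(0,0)=0$, $\rho_n>0$ for $x\neq0$, and $\inf_y\rho_n(x,y)\to\infty$ as $|x|\to\infty$. We call them *separable* if, in addition, each $\rho_n$ is a polynomial in $x$ alone. The *cubic model* has $\rho_n=b_nx^2$ with $b_n>0$. For $d=1$ it is the benchmark of Ref. [5], here with couplings of either sign.

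An equilibrium is *unstable* if its Jacobian has an eigenvalue with positive real part. A model is *totally unstable* if all its equilibria, including $\Phi=0$, are unstable. Appendix A proves three general facts.

* **(F1)** A separable model has finitely many equilibria.
* **(F2)** The initial conditions whose solutions converge to a given unstable equilibrium form a set of measure zero.
* **(F3)** Total instability persists under small changes of the parameters, provided the equilibria stay in a fixed ball. This proviso holds for the cubic model.

All solutions of the cubic model are bounded, since $d|\Phi|^2/dt\le C|\Phi|^2-C'|\Phi|^4$ with $C'>0$. If $\dot\Phi\to0$, the limit set is a connected set of equilibria, hence a single point by (F1). If $\mathcal D\Phi\to0$, every component relaxes to zero. By (F2), almost every solution of a totally unstable cubic model therefore obeys

$$\limsup_{t\to\infty}|\dot\Phi(t)|>0,\qquad \limsup_{t\to\infty}|\mathcal D\Phi(t)|>0 . \tag{3}$$

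This is what we mean by a *dynamical pattern*.

## III. Interacting topological signals of any dimension with Dirac reaction term

In this section $\tilde D_n=0$ unless stated otherwise.

### A. Conditions for the onset of the Turing instability

Let $\mu_{n,k}>0$ be the nonzero singular values of $B_n$, with unit singular vectors $\psi^-_{n,k}\in\mathbb R^{N_{n-1}}$ and $\psi^+_{n,k}\in\mathbb R^{N_n}$. Because $B_nB_{n+1}=0$, these vectors and orthonormal bases of the spaces $\ker L_n$ together form an orthonormal basis of the state space. We use the amplitudes

$$x_{n,k}=\langle\psi^-_{n,k},\phi_{n-1}\rangle,\qquad y_{n,k}=\langle\psi^+_{n,k},\phi_n\rangle .$$

The Jacobian at $\Phi=0$ equals $-a_n$ on $\ker L_n$. On the pair $(x_{n,k},y_{n,k})$ it is

$$J_{n,k}=\begin{pmatrix}-A_{n-1}&c_{n-1}\mu\\ c_n\mu&-A_n\end{pmatrix},\qquad A_m=a_m+D_m\mu^2,\quad \mu=\mu_{n,k}.$$

The trace is negative, so the mode $(n,k)$ is unstable exactly when

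$$c_{n-1}c_n\,\mu^2>(a_{n-1}+D_{n-1}\mu^2)(a_n+D_n\mu^2). \tag{4}$$

This inequality holds for some real $\mu$ if and only if $c_{n-1}c_n>(\sqrt{a_{n-1}D_n}+\sqrt{a_nD_{n-1}})^2$. For $d=1$ that is the condition of Ref. [5].

Cubic cross-diffusion only replaces $c_m$ by $c_m-\tilde D_m\mu^2$ in $J_{n,k}$. Hence, for every system of the form (1), *the unstable eigenvalues of the homogeneous state are real*.

### B. The threshold and the support of the patterns

Take saturating kinetics and let $V=\sum_n|\phi_n|^2/(2|c_n|)$. Along solutions $\dot V=\Gamma-R$, where

$$R=\sum_n\frac1{|c_n|}\sum_{\dim\sigma=n}\Phi_\sigma^2\,\rho_n\big(\Phi_\sigma,(\mathcal D\Phi)_\sigma\big).$$

The quadratic form $\Gamma$ is the sum of negative definite terms on the spaces $\ker L_n$ and of the forms

$$\Gamma_{n,k}=-\frac{A_{n-1}}{|c_{n-1}|}x_{n,k}^2-\frac{A_n}{|c_n|}y_{n,k}^2+(s_{n-1}+s_n)\mu_{n,k}\,x_{n,k}y_{n,k}.$$

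Computing the discriminant shows that $\Gamma_{n,k}$ is negative semidefinite exactly when Eq. (4) fails. Therefore

$$\dot V\le-R+2\sum_{(n,k)\ \mathrm{unstable}}\mu_{n,k}|x_{n,k}y_{n,k}| . \tag{5}$$

Since $R/|\Phi|^2\to\infty$ as $|\Phi|\to\infty$, all solutions are bounded. Also $R>0$ for $\Phi\ne0$. Suppose the sum in Eq. (5) tends to zero along a solution. Then for every $\delta>0$, at late times, $\dot V$ is below a negative constant whenever $V\ge\delta$. It follows that $\Phi\to0$. Together with (F2), this proves the following.

**Result 1.** *For saturating kinetics on any complex:*

1. *If no mode satisfies Eq. (4), every solution tends to the homogeneous state. Otherwise almost no solution does.*
2. *Every solution that does not tend to the homogeneous state has an unstable mode with $\limsup_{t\to\infty}|x_{n,k}y_{n,k}|>0$.*

The projected signals $B_n\phi_n$ and $B_n^\top\phi_{n-1}$ have components $\mu_{n,k}y_{n,k}$ and $\mu_{n,k}x_{n,k}$ along this mode. Thus every pattern, stationary or not, involves two adjacent dimensions and both of their projections.

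### C. Conditions for stationary patterns

Now take separable kinetics. If the signs $s_n$ alternate, Eq. (4) never holds, and all solutions tend to zero.

If all signs equal $s$, let $H_n(x)=\int_0^x t\,(a_n+\rho_n(t))\,dt$ and define

$$E(\Phi)=\sum_n\frac1{|c_n|}\Big[\sum_{\dim\sigma=n}H_n(\Phi_\sigma)+\frac{D_n}2\langle\phi_n,L_n\phi_n\rangle\Big]-\frac s2\langle\Phi,\mathcal D\Phi\rangle .$$

Equation (1) becomes $\dot\phi_n=-|c_n|\nabla_{\phi_n}E$, so $E$ decreases strictly away from equilibria. By LaSalle's principle and (F1), every solution converges to an equilibrium.

The function $E$ tends to infinity with $|\Phi|$, and its quadratic part is $-\Gamma/2$. If there are $\nu\ge1$ unstable modes, $E$ is thus negative on a small centered sphere in a $\nu$-dimensional subspace. A global minimizer is then nonzero. It is isolated by (F1), and hence asymptotically stable.

When $E$ is even we can also use Clark's theorem [16]. It states that an even $C^1$ function with $E(0)=0$, bounded below, satisfying the Palais–Smale condition and negative on such a sphere, has at least $\nu$ pairs of nonzero critical points. Here the Palais–Smale condition follows from $E\to\infty$. We have obtained the following.

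**Result 2.** *For separable kinetics whose signs are all equal or alternate, every solution converges to an equilibrium, on any complex. If there are $\nu\ge1$ unstable modes, an asymptotically stable stationary pattern exists, and almost every solution converges to a nonzero equilibrium. For odd kinetics there are at least $2\nu$ stationary patterns.*

Two signs are always equal or opposite. Result 2 therefore settles the stationarity of the benchmark model of Ref. [5], without cubic cross-diffusion, on every network.

### D. Dynamical patterns from a stationary instability

Any other sequence of signs has $s_{n-1}\ne s_{n+1}$ for some $1\le n\le d-1$. Write $\{p,q\}=\{n-1,n+1\}$, with $s_p=s_n=-s_q$. In the cubic model the substitution $\phi_m\to(-1)^m\phi_m$ reverses all signs, so we may assume $s_n=1$. For small $\varepsilon>0$ we choose

$$\begin{gathered}a_p=a_n=\varepsilon,\quad a_q=\varepsilon^3,\qquad c_p=c_n=1,\quad c_q=-\varepsilon^2,\\ b_n=D_p=1,\qquad b_p=b_q=D_n=D_q=\varepsilon^6 .\end{gathered}\tag{6}$$

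The mechanism is easiest to describe for $(p,n,q)=(0,1,2)$. Nodes and links reinforce each other, while the triangles respond slowly and oppose the curl of the link signal. At equilibrium the link signal is then almost a gradient. On suitable complexes this forces some link to carry almost no signal. On that link the cubic saturation is inactive, and a perturbation grows before the triangles can respond. Appendix B turns this picture into a proof of our main result.

**Result 3.** *Fix $d$ and the signs $s_0,\dots,s_d$. The following are equivalent:*

1. *the signs are all equal or alternate;*
2. *every solution of every separable model with these signs converges to an equilibrium, on every $d$-dimensional complex.*

*If they fail, there are a regular cell decomposition of the $d$-sphere and a nonempty open set of parameters, with these signs and all $a_m,b_m,D_m>0$, for which the cubic model is totally unstable. Almost every solution then obeys Eq. (3). For $d=2$ the complex is the boundary of the tetrahedron.*

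### E. Results on large simplicial complexes

The phenomenon does not depend on small size or on symmetry. In a two-dimensional simplicial complex, let $k_i$ be the degree of node $i$. Let $\omega_i$ be the largest number of neighbors of $i$ no two of which form a 2-simplex with $i$. Appendix C proves the following.

**Result 4.** *For every $\Delta$ there is $\varepsilon_0>0$ with the following property. For $0<\varepsilon<\varepsilon_0$, the cubic model with parameters (6) and $(p,n,q)=(0,1,2)$ is totally unstable on every two-dimensional simplicial complex in which all nodes satisfy*

$$1\le k_i\le\Delta,\qquad k_i^2\ge18(\Delta+1)\,\omega_i^2 . \tag{7}$$

The parameters are independent of the size of the complex. As an example, take a periodic square lattice of any side at least 19. Link two nodes when both coordinates differ by at most 9, and fill all triangles. Then $k_i=\Delta=360$. Four cliques cover each neighborhood, so $\omega_i\le4$, and Eq. (7) holds.

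Equation (7) also holds with probability tending to one, with $\Delta=N$, for the random graph $G(N,1/2)$ with its triangles filled. Indeed its degrees are asymptotic to $N/2$ and its independence number is $O(\log N)$.

## IV. Interacting topological signals of nodes and links with Dirac cross-diffusion term

We return to networks and restore the cubic cross-diffusion. With $u=\phi_0$ and $v=\phi_1$, the cubic model reads

$$\begin{aligned}\dot u&=-a_0u-b_0u^3+c_0B_1v-L_0(D_0u+\tilde D_0B_1v),\\ \dot v&=-a_1v-b_1v^3+c_1B_1^\top u-L_1(D_1v+\tilde D_1B_1^\top u).\end{aligned}\tag{8}$$

Reference [5] considers $\tilde D_0\tilde D_1<0$ and concludes that only stationary patterns occur. However, the effective coupling $(c_0-\tilde D_0\mu^2)(c_1-\tilde D_1\mu^2)$ can now change sign along the spectrum. The node species can thus reinforce the links on fast modes and oppose them on slow ones, playing both roles of Sec. III D.

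For even $K$, let $G_K$ consist of a triangle of three hubs, with $K/2$ further triangles attached to each hub at a single node. No triangle is filled. All degrees are even, as Ref. [5] requires. Appendix D proves the following.

**Result 5.** *For every sufficiently large even $K$ there is a nonempty open set of parameters, with*

$$a_m,b_m,D_m>0,\qquad c_0<0<c_1,\qquad \tilde D_0<0<\tilde D_1,$$

*for which system (8) on $G_K$ is totally unstable. Almost every solution then obeys Eq. (3).*

Two self-inhibiting signals therefore suffice for dynamical Turing patterns, although all unstable eigenvalues of the homogeneous state are real. The negative value of $c_0$ is allowed by the general theory of Ref. [5], whose numerical benchmark used positive couplings.

## V. Conclusions

We have described the nonlinear outcome of the Turing instability of topological signals in any dimension. For saturating kinetics without cubic cross-diffusion, the linear threshold is the global one, and patterns always involve two adjacent dimensions. For separable kinetics, stationarity on all complexes holds exactly when the coupling signs are equal or alternate. In the remaining cases, and on networks with cubic cross-diffusion, a stationary instability can lead to dynamics that almost never settles. The dispersion relation alone therefore does not decide whether a pattern is stationary.

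We have not determined whether the dynamical patterns are periodic or chaotic, nor the extent of the parameter regions in which they occur. For $d\ge3$ our spheres are regular cell complexes that need not be simplicial. Whether simplicial examples exist for every sequence of signs excluded from Result 2 remains open.

## Appendix A: Basic properties of the equilibria

**(F1).** The equilibrium equation of a cell $\sigma$ expresses a power $\Phi_\sigma^{r_\sigma}$, with $r_\sigma\ge3$, as a polynomial of lower total degree. Modulo these equations, every polynomial is a combination of monomials in which each $\Phi_\sigma$ has exponent below $r_\sigma$. Evaluations at distinct equilibria are linearly independent functionals on this finite-dimensional quotient. Hence there are at most $\prod_\sigma r_\sigma$ equilibria.

**(F2).** By the center-stable manifold theorem [17], an unstable equilibrium has a neighborhood in which the points whose orbits never leave lie on a $C^1$ submanifold of positive codimension. A solution converging to the equilibrium lies on this submanifold at some integer time $j$. The time-$j$ maps are local diffeomorphisms, so the corresponding initial conditions form a countable union of null sets.

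**(F3).** Suppose that parameters converge to those of a totally unstable model, and that each has an equilibrium that is not unstable. A subsequence of these equilibria converges. By continuity of the spectrum, its limit is an equilibrium of the limiting model that is not unstable, a contradiction. In the cubic model, equilibria obey $(\min_nb_n)\sum_\sigma\Phi_\sigma^4\le C|\Phi|^2$, with $C$ locally bounded in the parameters, so they stay in a fixed ball.

We will also use the following observation. Let $M(\lambda)$ be symmetric, continuous for $\lambda>0$, and negative definite for large $\lambda$. If $M(\lambda_0)$ has a positive diagonal entry, its largest eigenvalue vanishes at some $\lambda>\lambda_0$. Consequently,

$$\det M(\lambda)\neq0\ \text{ for all }\lambda>0\quad\Longrightarrow\quad M(\lambda)_{\sigma\sigma}\le0\ \text{ for all }\lambda>0\text{ and all }\sigma. \tag{A1}$$

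## Appendix B: Derivation of Result 3

Result 2 shows that statement 1 implies statement 2. It remains to construct the totally unstable examples.

We use the parameters (6). For $m\notin\{p,n,q\}$ we set $a_m=b_m=D_m=1$ and, temporarily, $c_m=0$. These other signals vanish at every equilibrium.

Write $u=\phi_p$, $v=\phi_n$ and $w=\phi_q$. Let $P$ and $Q$ be the blocks of $\mathcal D$ that send $v$ to dimensions $p$ and $q$. Then $PQ^\top=0$ and $L_n=P^\top P+Q^\top Q$. Moreover $L_p=PP^\top+W$, where $W$ is symmetric positive semidefinite and $WP=0$.

### 1. Bounds on the equilibria

The equilibrium equations are

$$(\varepsilon+L_p)u+\varepsilon^6u^3=Pv, \tag{B1}$$

$$\varepsilon v+\varepsilon^6L_nv+v^3=P^\top u+Q^\top w, \tag{B2}$$

$$\varepsilon w+\varepsilon^4(w^3+L_qw)=-Qv. \tag{B3}$$

Pairing (B1) with $u$ gives $\varepsilon|u|^2+|P^\top u|^2\le\langle P^\top u,v\rangle$. Hence $|P^\top u|\le|v|$ and $\varepsilon|u|^2\le|v|^2$. Pairing (B3) with $w$ gives $\langle Q^\top w,v\rangle\le-\varepsilon|w|^2$. Pairing (B2) with $v$ then yields

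$$\sum_\sigma v_\sigma^4+\varepsilon|w|^2\le|v|^2 .$$

Since $|v|^4\le N_n\sum_\sigma v_\sigma^4$, we conclude that

$$|v|^2\le N_n,\qquad |u|^2\le N_n/\varepsilon,\qquad |w|^2\le N_n/\varepsilon . \tag{B4}$$

### 2. A necessary condition for stability

At an equilibrium let $S_m=a_m+3b_m\operatorname{diag}(\phi_m^2)+D_mL_m$, and define

$$M(\lambda)=-\lambda-S_n+P^\top(\lambda+S_p)^{-1}P-\varepsilon^2Q^\top(\lambda+S_q)^{-1}Q .$$

Suppose $M(\lambda)\xi=0$ with $\xi\ne0$ and $\lambda>0$. Then

$$(\delta u,\delta v,\delta w)=\big((\lambda+S_p)^{-1}P\xi,\ \xi,\ -\varepsilon^2(\lambda+S_q)^{-1}Q\xi\big),$$

extended by zero to the other dimensions, is an eigenvector of the Jacobian with eigenvalue $\lambda$. By (A1), an equilibrium that is not unstable has $M(\varepsilon)_{\sigma\sigma}\le0$ for every $n$-cell $\sigma$.

Assume now that $P$ is the node-link incidence matrix of a simple graph with degrees $k_i$, and that $\sigma$ corresponds to the link $[i,j]$. The column $y$ of $P$ indexed by $\sigma$ has $|y|^2=2$ and

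$$\langle y,L_py\rangle=|P^\top y|^2=k_i+k_j+2 .$$

For positive definite $A$, the Cauchy–Schwarz inequality gives $\langle y,A^{-1}y\rangle\ge|y|^4/\langle y,Ay\rangle$. We apply this to $A=\varepsilon+S_p$. For the last term of $M(\varepsilon)$ we use $\varepsilon^2(\varepsilon+S_q)^{-1}\le\varepsilon$. An equilibrium that is not unstable must therefore satisfy

$$3v_\sigma^2\ge\frac4{k_i+k_j+2+4\varepsilon+3\varepsilon^6(u_i^2+u_j^2)}-2\varepsilon\big[1+(L_n)_{\sigma\sigma}\big]. \tag{B5}$$

### 3. The geometric obstruction

Suppose that

$$P\text{ is an incidence matrix of the complete graph on }N\ge4\text{ nodes},\qquad\ker Q=\operatorname{im}P^\top. \tag{B6}$$

We claim that the model is totally unstable for all small $\varepsilon$. Otherwise there is a sequence $\varepsilon\to0$ with equilibria that are not unstable, and by (B4) we may assume $v\to\bar v$.

Equations (B3) and (B4) give $Q\bar v=0$. Hence $\bar v=P^\top z$ for a vector $z$ with $\sum_iz_i=0$.

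Equations (B1) and (B4) give $L_pu=Pv+o(1)$. Projecting on $\operatorname{im}P$, which is orthogonal to $Wu$, we get $PP^\top u=Pv+o(1)$. Applying $P$ to (B2) and passing to the limit, we find $P(\bar v^3)=P\bar v$, that is,

$$\sum_j(z_i-z_j)^3=Nz_i\quad\text{for all }i .$$

Expanding the cubes shows that every $z_i$ is a root of the same cubic polynomial,

$$Nt^3+\Big(3\sum_jz_j^2-N\Big)t-\sum_jz_j^3 .$$

As $N\ge4$, two of the $z_i$ coincide, so $\bar v_\sigma=0$ for some $\sigma$. But (B4) and (B5) give $3\bar v_\sigma^2\ge2/N$ for every $\sigma$. This contradiction proves the claim.

### 4. Construction of the complexes

Let $T$ be the boundary of the tetrahedron. It satisfies $\ker B_2^\top=\operatorname{im}B_1^\top$ and $\ker B_1=\operatorname{im}B_2$.

For $(n,p)=(1,0)$, condition (B6) holds with $P=B_1$ and $N=4$. For $(n,p)=(1,2)$, orient the four faces coherently. Any two faces share exactly one link and induce opposite orientations on it. So $P=B_2^\top$ is also an incidence matrix of the complete graph on four nodes, and (B6) holds again.

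For $n>1$ we suspend $T$ a total of $n-1$ times. The suspension of a regular complex is regular. It has two nodes, and one $(m+1)$-cell for each original $m$-cell. With suitable orientations its matrix $B_{m+1}$ is the original $B_m$, for $m\ge1$. We thus obtain an $(n+1)$-sphere with $B_n=B_1(T)$ and $B_{n+1}=B_2(T)$.

If $d>n+1$, we attach two hemispheres of the next dimension to this sphere, and repeat until dimension $d$ is reached. This changes neither $B_n$ nor $B_{n+1}$, so (B6) still holds.

Finally, fix a small $\varepsilon$. By (F3), whose proof does not require $c_m\neq0$, total instability holds in a neighborhood of our parameters. The part of this neighborhood in which each $c_m$ has the prescribed sign is nonempty and open. This completes the proof. ∎

## Appendix C: Derivation of Result 4

Here $P=B_1$ and $Q=B_2^\top$, and Eqs. (B1)–(B5) apply. All implied constants depend only on $\Delta$. We write $v_{ij}=-v_{ji}$ for the signal from $i$ to $j$. Suppose that some equilibrium is not unstable.

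Call a node or a triangle *large* if its signal exceeds $\varepsilon^{-3/4}$ in modulus. By (B4) there are at most $2\sqrt\varepsilon N_1$ large cells. Call a node *regular* if no large cell contains it or one of its neighbors. The degrees of the other nodes sum to $O(\sqrt\varepsilon)N_1$.

Let $i$ be regular, and put $\eta^2=2/[3(\Delta+1)]$. We have $(L_1)_{\sigma\sigma}\le\Delta+1$. So (B5) gives $|v_\sigma|\ge\eta-O(\varepsilon)$ on every link whose endpoints are $i$ or neighbors of $i$.

If $\{i,j,l\}$ is a triangle, neither it nor any triangle sharing a link with it is large. Equation (B3) then gives

$$|v_{ij}+v_{jl}+v_{li}|=O(\varepsilon^{1/4}).$$

Hence there is $\eta'=\eta-O(\varepsilon^{1/4})$, positive for small $\varepsilon$, such that $|v_{ij}|\ge\eta'$ for all neighbors $j$, and $|v_{ij}-v_{il}|\ge\eta'$ whenever $\{i,j,l\}$ is a triangle.

It follows that each interval $[r\eta',(r+1)\eta')$ with $r=1,2,\dots$ contains $v_{ij}$ for at most $\omega_i$ neighbors. The same holds for its mirror image. The $h$-th smallest of the numbers $|v_{ij}|$ is therefore at least $h\eta'/(2\omega_i)$. Using $\sum_{h\le k}h^2\ge\frac{k^3}3(1+\frac3{2k})$ and Eq. (7), we find for small $\varepsilon$

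$$\sum_jv_{ij}^2\ge\frac{\eta'^2k_i^3}{12\,\omega_i^2}\Big(1+\frac3{2\Delta}\Big)\ge k_i\,\frac{\eta'^2}{\eta^2}\Big(1+\frac3{2\Delta}\Big)\ge k_i\Big(1+\frac1\Delta\Big).$$

Summing over the regular nodes gives

$$2|v|^2\ge\Big(1+\frac1\Delta\Big)\big(2-O(\sqrt\varepsilon)\big)N_1>2N_1$$

once $\varepsilon$ is below a constant depending only on $\Delta$. This contradicts (B4). ∎

## Appendix D: Derivation of Result 5

### 1. Reduction to the link signal

We start from the parameters

$$a_0=\varepsilon^2,\quad c_0=-\frac\varepsilon8,\quad D_0=\varepsilon,\quad\tilde D_0=-\frac\varepsilon K,\quad a_1=\varepsilon,\quad b_1=c_1=1,$$

with $b_0=D_1=\tilde D_1=0$. The node equation is then linear. Define

$$g_\theta(\Lambda)=\frac{\Lambda(\Lambda/K-1/8)}{\theta+\Lambda}.$$

Eliminating $u$ by means of $L_0B_1=B_1L_1$, we see that equilibria solve $v^3+\varepsilon v=g_\varepsilon(L_1)v$. For fixed $K$, pairing with $v$ shows that these solutions are bounded uniformly in $\varepsilon$.

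In the same way, $\lambda>0$ is an eigenvalue of the Jacobian whenever the symmetric matrix

$$M(\lambda)=-\lambda-\varepsilon-3\operatorname{diag}(v^2)+g_{\varepsilon+\lambda/\varepsilon}(L_1)$$

is singular.

Suppose that, for a given $K$, there are equilibria that are not unstable along a sequence $\varepsilon\to0$. We apply (A1) at $\lambda=K\varepsilon$ and pass to a convergent subsequence. The limit $v$ satisfies

$$v^3=\Big(\frac{L_1}K-\frac\Pi8\Big)v,\qquad 3v_\sigma^2\ge[g_K(L_1)]_{\sigma\sigma}\quad\text{for all }\sigma, \tag{D1}$$

where $\Pi$ is the orthogonal projector on $\operatorname{im}B_1^\top$. We show that this is impossible for large $K$.

### 2. Every link at a hub carries a sizable signal

The hubs have degree $K+2$, so the spectrum of $L_1$ lies in $[0,2K+4]$. On this interval

$$g_K(\Lambda)\ge\frac{\Lambda^2}{K(3K+4)}-\frac\Lambda{8K}.$$

A link $\sigma=[i,j]$ touching a hub has $(L_1)_{\sigma\sigma}=2$ and $(L_1^2)_{\sigma\sigma}=k_i+k_j+2\ge K+6$. Hence (D1) requires

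$$3v_\sigma^2\ge\frac1{3K}-\frac1{4K}=\frac1{12K}. \tag{D2}$$

### 3. Some link at a hub carries almost none

Let $K\ge96$, and let $KY_i$ be the net outflow of $v$ from hub $i$. The cycles of $G_K$ are its link-disjoint triangles. So $\Pi$ acts on each triangle separately, as the projector $\Pi_3$ that removes the mean circulation.

Consider a triangle attached to hub $i$. Let $\xi\in\mathbb R^3$ list the signals on its two spokes, directed away from the hub, and on its outer link. The first equation in (D1) reads

$$\xi^3+\Big(\frac{\Pi_3}8-\frac{U}K\Big)\xi=Y_i\,(1,1,0)^\top .$$

Here $U$ is the contribution of the two outer nodes to $L_1$, and $0\le U\le3\Pi_3$. The matrix in parentheses is positive semidefinite, so the left side is strictly monotone and the solution is unique. Substitution shows that it is $\xi=(x_i,x_i,0)^\top$, where

$$x_i^3+\Big(\frac18-\frac1K\Big)x_i=Y_i=x_i+\frac{d_i}K, \tag{D3}$$

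and $d_i$ is the outflow from hub $i$ along the central triangle.

Let $z_{12},z_{23},z_{31}$ be the signals on the central triangle, and let $\bar z$ be their mean. They obey

$$z_{ij}^3+\frac{z_{ij}-\bar z}8=Y_i-Y_j .$$

Adding the three equations gives $z_{12}^3+z_{23}^3+z_{31}^3=0$. So the sum $t$ of the two signals other than $z_{ij}$ satisfies $tz_{ij}\le0$. Since $z_{ij}-\bar z=(2z_{ij}-t)/3$, we obtain

$$|z_{ij}|\le12\,|Y_i-Y_j| . \tag{D4}$$

In particular $|d_i|\le48\max_j|Y_j|$. Equation (D3) now gives

$$\max_i|x_i|^3\le\max_i|Y_i|\le2\max_i|x_i| .$$

Thus $x_i$, $Y_i$ and $d_i$ are bounded independently of $K$. Consequently $Y_i=x_i+O(1/K)$ and $x_i^3-\frac78x_i=O(1/K)$. Each $x_i$ therefore lies within $O(1/K)$ of one of the simple roots $0$ and $\pm\sqrt{7/8}$.

If some $x_i$ is near $0$, the spokes of that hub carry a signal $O(1/K)$. Otherwise two of the three hubs are near the same root, and by (D4) the link between them carries a signal $O(1/K)$. In both cases a link touching a hub has $v_\sigma^2=O(K^{-2})$, which contradicts (D2) for large $K$.

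### 4. Perturbation of the parameters

The model is thus totally unstable for large $K$ and then small $\varepsilon$. Consider nearby parameters with $b_0,D_1\ge0$. Pairing the node equation with $u$ gives $|u|\le C|v|$ at every equilibrium. Pairing the link equation with $v$ then gives $\sum_\sigma v_\sigma^4\le C'|v|^2$, with constants uniform in the neighborhood. The equilibria stay in a fixed ball, so (F3) applies. Taking $b_0$, $D_1$ and $\tilde D_1$ small and positive yields the open set in Result 5. ∎
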